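\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Blow-up for the generalized MHD system]{Finite time blow-up for the two-dimensional generalized magnetohydrodynamics system in a uniform applied field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct singularities from smooth data for the planar magnetohydrodynamics system with dissipation $\Lambda^{2\alpha}$ and diffusion $\Lambda^{2\beta}$, placed in a spatially uniform magnetic field $B(t)$. For $\alpha,\beta<\frac14$, blow-up occurs with a small Lipschitz $B$ and forces that are bounded in time in every Sobolev space. For $\alpha,\beta\in(\frac12,1)$, it occurs with an integrable $B$ and no other force, although such a field does no work and drops out of all $H^s$-estimates. In the latter class, for $\frac12<\alpha<1$ and $\beta>\frac12$, global regularity holds if and only if $\beta\geq1$.
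\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the generalized magnetohydrodynamics (MHD) system on $\R^2$,
\begin{equation}\label{mhd}
\begin{cases}
\partial_tu+(u\cdot\nabla)u-((b+B)\cdot\nabla)b+\nabla\pi+\nu\Lambda^{2\alpha}u=f,\\
\partial_tb+(u\cdot\nabla)b-((b+B)\cdot\nabla)u+\eta\Lambda^{2\beta}b=g,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)(x,0)=(u_0,b_0)(x).
\end{cases}
\end{equation}
Here $u$ is the velocity, $\pi$ is the pressure, $\Lambda=(-\Delta)^{1/2}$, $\nu,\eta\geq0$, and $f,g$ are divergence-free forces. The magnetic field is the sum of an induced part $b$ of finite energy and an applied part $B=B(t)\in\R^2$ that does not depend on $x$. Equivalently, $(u,b+B)$ solves the usual system with the forces $(f,g+B')$.

For $B=f=g=0$, much effort has gone into finding the powers for which all smooth solutions are global. The case $\alpha=\beta=1$ is classical \cite{ST}. For $\beta=1$, Tran, Yu and Zhai \cite{TYZ} reached $\alpha\geq\frac12$, Yamazaki \cite{Y} reached $\alpha>\frac13$, and Fan et al.\ \cite{F} reached $\alpha>0$. Global regularity is now known when
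\begin{enumerate}
\item $\alpha>0$, $\beta=1$ (\cite{F});
\item $\alpha\geq0$, $\beta>1$ (\cite{CWY}, \cite{JZ});
\item $\alpha\geq1$, $\alpha+\beta\geq2$ (\cite{W}, \cite{TYZ}).
\end{enumerate}
There are also logarithmic refinements (\cite{DYYZ}, \cite{YZ}). Thus the required power $\alpha$ jumps from $0$ to $2-\beta$ as soon as $\beta<1$, and the region $\beta<1$, $\alpha+\beta<2$ is described in \cite{DYYZ} as completely open. One would like to know whether this jump belongs to the system or to the methods.

Singularities have recently been constructed for other forced fluid equations. Examples are the porous media equation with a source in $L^\infty_tC^\infty_x$ \cite{CM}, the three-dimensional hypodissipative Navier-Stokes equations \cite{CMZ}, and the three-dimensional Navier-Stokes equations (\cite{O}, \cite{LR}). These say nothing about \eqref{mhd}, because a planar fluid without a magnetic field stays smooth. We are not aware of a published singularity for \eqref{mhd} with both dissipation and diffusion present. We prove the following, where $w=\nabla\times u$ and $j=\nabla\times b$.

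\begin{theorem}\label{A}
Let $\nu,\eta\geq0$, $\alpha,\beta\in[0,\frac14)$ and $\varepsilon\in(0,1)$. There exist $T\in(0,\varepsilon)$, divergence-free Schwartz data $(u_0,b_0)$, and $B,f,g$ with
\[
\|B\|_{W^{1,\infty}(0,T)}\leq\varepsilon,\qquad f,g\in L^\infty(0,T;H^N(\R^2))\quad\text{for all }N,
\]
such that the solution of \eqref{mhd} is smooth on $[0,T)$ and
\[
\limsup_{t\to T}\,\big(\|w(t)\|_{L^\infty}+\|j(t)\|_{L^\infty}\big)=\infty .
\]
\end{theorem}

\begin{theorem}\label{B}
Let $\nu,\eta>0$, $\alpha,\beta\in(0,1)$, $f=g=0$ and $\varepsilon\in(0,\frac1{10})$. There exist $T\in(0,\varepsilon)$, a divergence-free $b_0\in C_c^\infty(\R^2)$ with $\|b_0\|_{L^2}=1$, and $B\in C^\infty([0,T))$ with
\begin{equation}\label{Bbound}
|B(t)|\leq(T-t)^{-\frac1{2\min\{\alpha,\beta\}}-\varepsilon},\qquad \lim_{t\to T}\int_0^tB\,dt'\ \text{ exists},
\end{equation}
such that the solution of \eqref{mhd} with $u_0=0$ is smooth on $[0,T)$ and unbounded in $H^3$ as $t\to T$. Moreover, either $B$ extends smoothly to $[0,T]$, or the energy concentrates at the origin:
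\begin{equation}\label{atom}
\liminf_{t\to T}\int_{|x|\leq(T-t)^{1/2-\varepsilon}}|u|^2+|b|^2\,dx\geq1-\varepsilon .
\end{equation}
\end{theorem}

If $\alpha,\beta>\frac12$ and $1\leq p<2\min\{\alpha,\beta\}$, then \eqref{Bbound} allows us to make $\|B\|_{L^p(0,T)}$ arbitrarily small. Together with Lemma \ref{reg} below, this gives a sharp threshold.

\begin{corollary}
Let $\nu,\eta>0$, $\alpha\in(\frac12,1)$, $\beta>\frac12$ and $f=g=0$. The solutions of \eqref{mhd} are global for all smooth data and all $B\in L^1(0,\infty)$ if and only if $\beta\geq1$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item In Theorem \ref{A}, the total forces $(f,g+B')$ and all their spatial derivatives are bounded up to the blow-up time. We do not claim that they are smooth in time, and the term $B'$ does not decay in $x$.

\item In Theorem \ref{B} the field $B$ may be unbounded near $T$. However, it supplies no energy, and the local theory in $H^s$ is uniform in $B$. So no argument that is insensitive to $B$, such as the $H^s$ energy method, can prove global regularity for any pair $\alpha,\beta\in(0,1)$. This is an obstruction of the kind found by Tao \cite{T}, but here the nonlinearity is not modified.

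\item We do not settle the case $B=f=g=0$ for any new pair of powers. Our method does not apply to $(\alpha,\beta)=(0,1)$, or to $\alpha\geq1>\beta$.

\item A uniform field translates $u+b$ and $u-b$ in opposite directions, as exploited in \cite{BSS} to prove stability. We use this translation as a control. For Theorem \ref{A} we switch it rapidly, a standard device of control theory (cf.\ \cite{AS}). On average, a given wave then stretches a much finer wave without advecting it. The scheme of amplifying a tiny fine layer by the preceding one is due to C\'ordoba and Mart\'inez-Zoroa (\cite{CM}, \cite{CMZ}), and the amplitude equation is a variant of that in \cite{LH}. For Theorem \ref{B} we choose the translation by feedback, so that the solution stays aligned with a shrinking profile.
\end{enumerate}
\end{remark}

Section 2 reduces \eqref{mhd} to a single equation and collects some tools. Sections 3 and 4 prove the two theorems and are independent of each other.

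\section{Preliminaries}

We write $\la x\ra=(1+|x|^2)^{1/2}$, $x^\perp=(-x_2,x_1)$, $\DD_r=\{|x|\leq r\}$ and $D=-i\nabla$. The $L^2$ inner product is $\la\cdot,\cdot\ra$, and $\spec v$ is the support of $\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$. The Leray projection is $\PP$, and $\QQ=1-\PP$. We fix a smooth radial $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $\DD_{1/2}$ and supported in $\DD_1$. The relation $X\lesssim Y$ means $X\leq CY$.

A solution is called smooth if it is continuous in time with values in every $H^N$. For any derivative $\partial$ of any order,
\begin{equation}\label{cancel}
\la(B\cdot\nabla)\partial b,\partial u\ra+\la(B\cdot\nabla)\partial u,\partial b\ra=0 .
\end{equation}
Hence the usual energy method (cf.\ \cite{MB}) gives a unique local smooth solution for locally integrable $B$, with bounds independent of $B$. It continues as long as its $H^3$-norm, or $\int\|\nabla(u,b)\|_{L^\infty}dt$, stays bounded. For the same reason the following result of \cite{TYZ} survives.

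\begin{lemma}\label{reg}
Let $\nu,\eta>0$, $\alpha\geq\frac12$, $\beta\geq1$ and $f=g=0$. A smooth solution on a finite interval $[0,T)$ is bounded in $H^3$, independently of $B\in L^1_{loc}([0,T))$.
\end{lemma}

\begin{proof}
The energy identity gives $j\in L^2_tL^2_x$. By \eqref{cancel}, the nonlinear terms in the estimate of $X=\|(w,j)\|_{L^2}^2$ are bounded by $C\|w\|_{L^2}\|j\|_{L^4}^2$. Therefore
\[
X'+c\|(w,j)\|_{\dot H^{1/2}}^2\lesssim(1+\|j\|_{L^2}^2)X .
\]
Those for $Y=\|\nabla(w,j)\|_{L^2}^2$ are bounded by $C\|(w,j)\|_{L^4}Y^{1/2}\|\nabla(w,j)\|_{L^4}$. Since $\dot H^{1/2}\subset L^4$,
\[
Y'+c\|\nabla(w,j)\|_{\dot H^{1/2}}^2\lesssim(1+\|(w,j)\|_{\dot H^{1/2}}^2)Y .
\]
Gronwall's inequality gives $(u,b)\in L^2_tH^{5/2}_x\subset L^1_tW^{1,\infty}_x$.
\end{proof}

For $h\in\R^2$ we set
\[
R_hv(x)=-v(h-x),\qquad \cD_h=\tfrac\nu2\Lambda^{2\alpha}(1+R_h)+\tfrac\eta2\Lambda^{2\beta}(1-R_h).
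\]
The operator $R_h$ is a self-adjoint involution that commutes with $\Lambda$ and $\PP$. In particular $\cD_h\geq0$.

\begin{lemma}\label{red}
Let $h(t)$ be locally Lipschitz, let $\zeta(t)\in\R^2$, and let a divergence-free $v$ solve
\begin{equation}\label{v}
\partial_tv+\PP\big[((R_hv-\zeta)\cdot\nabla)v\big]+\cD_hv=F .
\end{equation}
Let $u,b$ be the odd and even parts of $v(\cdot+\frac h2)$, and let $f,g$ be those of $F(\cdot+\frac h2)$. Then \eqref{mhd} holds with $B=\zeta+\frac12h'$.
\end{lemma}

\begin{proof}
For $z=v(\cdot+\frac h2)=u+b$ we have $(R_hv)(\cdot+\frac h2)=R_0z=u-b$. So \eqref{v} reads
\[
\partial_tz+\PP[((u-b-B)\cdot\nabla)z]+\nu\Lambda^{2\alpha}u+\eta\Lambda^{2\beta}b=f+g .
\]
The odd and even parts of this identity are the two equations in \eqref{mhd}.
\end{proof}

\begin{lemma}\label{press}
(a) For divergence-free $v,v'\in H^3$ and $\theta\in(\frac12,1)$, we have $\QQ[(v\cdot\nabla)v']=\QQ[(v'\cdot\nabla)v]$ and
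\begin{align*}
\|\QQ[(v\cdot\nabla)v']\|_{L^\infty}&\lesssim\|v\|_{C^\theta}\|v'\|_{C^\theta},\\
\|\QQ[(v\cdot\nabla)v']\|_{C^\theta}&\lesssim\|v\|_{W^{1,\infty}}\|v'\|_{C^\theta}+\|v\|_{C^\theta}\|v'\|_{W^{1,\infty}} .
\end{align*}
(b) For $2<r<\infty$ and any $v$, we have $\|\la x/\lambda\ra\PP v\|_{L^r}\lesssim\|\la x/\lambda\ra v\|_{L^r}$ uniformly in $\lambda>0$. Also $\|\la x\ra\nabla\PP v\|_{H^N}\lesssim\|\la x\ra v\|_{H^{N+1}}$.
\end{lemma}

\begin{proof}
(a) The expression equals $\nabla\Delta^{-1}\sum\partial_iv_l\partial_lv_i'=\nabla\Delta^{-1}\sum\partial_i\partial_l(v_lv'_i)$. Use the first form for the paraproducts, and the second for the remainder and the low frequencies. Up to the stated norms, the dyadic block at frequency $2^n\geq1$ is bounded by $2^{n(1-2\theta)}$ and by $2^{-n\theta}$, respectively. For $n<0$ it is bounded by $2^n$.

(b) The weight $\la x\ra^r$ belongs to the class $A_r$, whose constants are dilation invariant (cf.\ \cite[Chapter V]{S}). The last bound holds because the symbol of $\nabla\PP$ is Lipschitz.
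\end{proof}

\begin{lemma}[\cite{BG}]\label{remez}
If $\mathcal K\subset\R^d$ is a convex body, $\mathcal E\subset\mathcal K$ has positive measure, and $P$ is a polynomial of degree at most $n$, then $\sup_{\mathcal K}|P|\leq(4d|\mathcal K|/|\mathcal E|)^n\sup_{\mathcal E}|P|$.
\end{lemma}

\section{Proof of Theorem 1.1}

Let $\sigma=\max\{\alpha,\beta\}<\frac14$. We fix
\begin{gather*}
s\in(\tfrac12,1-2\sigma),\qquad \delta=\tfrac1{100}\min\{s-\tfrac12,1-s\},\qquad\theta=s-50\delta,\\
0<\epsilon_1<\min\{\tfrac\delta2,\tfrac{1-s-2\sigma}{10}\}.
\end{gather*}
For a large number $k$ we put $\lambda=k^{\epsilon_1}$, $W=\lambda^\delta$ and $r=4/\delta$. One stage of the construction starts from a wave of frequency $k$ and amplitude $k^{-s}$. It produces a wave of frequency $k\lambda$ and amplitude $(k\lambda)^{-s}$.

During a stage we use the \emph{variables of level $k$},
\[
v(x,t)=k^{-s}\tilde v(kx,k^{1-s}(t-t_0)),\qquad h=k^{-1}\tilde h,\qquad\zeta=k^{-s}\tilde\zeta,
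\]
and drop the tildes. Equation \eqref{v} keeps its form. Its coefficients become $\nu k^{2\alpha+s-1}$ and $\eta k^{2\beta+s-1}$, which are at most $\lambda^{-10}$. We denote by $\|\cdot\|_\star$ the $C^\theta$-norm in the original variables.

A field is \emph{$k$-admissible} if, in the variables of level $k$, it is a sum $y_0+p_0$ of divergence-free fields such that
\begin{gather}
\begin{gathered}
\spec y_0\subset\DD_{\lambda^{\delta-1}},\qquad \|y_0\|_{L^2}\leq k^2,\\
\|\nabla y_0\|_{L^\infty}\leq\lambda^{s-1+2\delta},\qquad\|y_0\|_\star\leq\varepsilon(1-\lambda^{-\delta}),
\end{gathered}\label{A1}\\
\spec p_0\subset\{\tfrac12\leq|\xi|\leq\log\lambda\},\qquad\|\la x/\lambda\ra p_0\|_{L^r}\leq\lambda^\delta,\label{A2}\\
|p_0(x)-n^\perp\im(Ae^{in\cdot x})|\leq\lambda^{-30\delta}\la x\ra,\label{A3}
\end{gather}
for some unit vector $n$ and some $A\in\mathbb C$ with $|A-1|\leq\frac12$. We fix such a field.

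In this section, $X=O(\vartheta)$ means $|X|\leq\vartheta(\log\lambda)^C$ for large $k$. The constant $C$ and the threshold for $k$ may depend on the fixed parameters, the order $N$ of a norm, and the number $I$ of iterations below. They do not depend on the admissible field. A bound involving $N$ is asserted for every $N$. A field is \emph{negligible} if it is $O(\lambda^{-J})$ in $H^N$ for every $J$ and $N$.

We first design the control. Let $\phi$ be a real Schwartz function with $\phi(0)=1$ and $\spec\phi\subset\DD_{1/32}$. Let $\chi^*(x)=\sup_{|x'|\geq|x|-1}|\check\chi(x')|$. For a suitable constant $C$, the Schwartz function $\Theta=C\chi^**\phi^2$ satisfies $\Theta\geq|\check\chi(W\cdot)|$ for all $W\geq1$, and $\spec\Theta\subset\DD_{1/16}$. Hence, with $\boldsymbol\delta_0$ the Dirac mass,
\[
\mu=\gamma\big(\boldsymbol\delta_0-W^2\check\chi(Wh)\,dh+W^2\Theta(h)\,dh\big),\qquad\gamma=(W^2\hat\Theta(0))^{-1},
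\]
is a probability measure, and
\begin{equation}\label{M}
M:=\int R_h\,d\mu(h)=\gamma(1-\chi(D/W))R_0+M_0,\qquad M_0=\frac{\hat\Theta(D)}{\hat\Theta(0)}R_0 .
\end{equation}
Thus $M$ annihilates $p_0$ and acts as $\gamma R_0$ at frequency $\lambda$. We set
\[
\Gamma(x)=\frac\gamma2\re(Ae^{in\cdot x}),\qquad t_*=\frac{\log^2\lambda}{\Gamma(0)}\leq\lambda^{3\delta},\qquad E(t)=\lambda^{-s}e^{\Gamma(0)(t-t_*)} .
\]
The stage occupies the interval $[0,t_*]$, and $E$ will be the amplitude of the new wave.

\begin{proposition}\label{path}
Let $|h_1|\leq\lambda^2$. There is a smooth path $h:[0,t_*]\to\DD_{2W}$ with $h(0)=0$, $h'(0)=h_1$, $h=0$ near $t_*$, $|h'|\leq\lambda^{51}$ and $|h''|\leq\lambda^{101}$, which has the following property. If $t\leq t_*$ and $\Psi$ is a Banach space valued function on $[0,t]\times\R^2$ with $\|\Psi\|+\|\nabla_{t',h}\Psi\|\leq\la h/W\ra^N$, then
\[
\Big\|\int_0^t\Big(\Psi(t',h(t'))-\int\Psi(t',\cdot)\,d\mu\Big)dt'\Big\|\leq C_N\lambda^{-9}.
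\]
\end{proposition}

\begin{proof}
Divide $\DD_W$ into at most $\lambda^{21}$ cells of diameter at most $\lambda^{-10}$. Move the $\mu$-mass of each cell to one of its points, and move the mass outside $\DD_W$ to $0$. Since $\mu$ decays rapidly, this changes $\int\Psi\,d\mu$ by at most $C_N\lambda^{-10}$.

Divide $[0,t_*]$ into intervals of length comparable to $\lambda^{-10}$. On each of them, let a step function visit each chosen point for a time proportional to its mass. For this step function the error is at most $C_Nt_*\lambda^{-10}$.

Finally, set the function to zero within $3\lambda^{-50}$ of the endpoints, mollify it at scale $\lambda^{-50}$, and add $h_1t\chi(\lambda^{50}t)$. This alters it on a set of measure at most $Ct_*\lambda^{31-50}$.
\end{proof}

We next evolve the low frequencies, which determines $\zeta$.

\begin{proposition}\label{low}
There is a smooth solution on $[0,t_*]$ of
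\[
\partial_ty+\PP[(Y\cdot\nabla)y]+\cD_hy=0,\qquad Y=R_hy-\zeta,\qquad\zeta(t)=-y(h(t),t),
\]
with $y(0)=y_0$. It satisfies $Y(0,t)=0$, the field $(1-\chi(\lambda^{1-2\delta}D))y$ is negligible, and
\begin{equation}\label{ybd}
\begin{gathered}
\|\nabla y\|_{W^{N,\infty}}=O(\lambda^{-97\delta}),\qquad\|\nabla^2y\|_{W^{N,\infty}}=O(\lambda^{-1-95\delta}),\\
\|y\|_\star\leq\|y_0\|_\star+O(\lambda^{-94\delta}).
\end{gathered}
\end{equation}
In the original variables, $B=\zeta+\frac12h'$ satisfies $|B|+|B'|\leq C\varepsilon$, with $C$ independent of $k$ and $\varepsilon$.
\end{proposition}

\begin{proof}
The vector $\zeta$ drops out of energy estimates, so local existence is standard. We have $\|y\|_{L^2}\leq k^2$ and $\frac d{dt}\|\nabla^Ny\|_{L^2}\leq C_N\|\nabla y\|_{L^\infty}\|\nabla^Ny\|_{L^2}$.

As long as $\|\nabla y\|_{L^\infty}\leq\lambda^{s-1+3\delta}\leq\lambda^{-97\delta}$, it follows that $\|\nabla^Ny\|_{L^2}\leq C_Nk^2\lambda^{(\delta-1)N}$. This proves the statement about high frequencies. Summing the dyadic blocks between $k^{-2}$ and $1$ then gives
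\[
\|\nabla y\|_{L^\infty}+\lambda^{10}\|\nabla\cD_hy\|_{L^\infty}\lesssim\log k\,\|\nabla\times y\|_{L^\infty}+k^{-2}.
\]
Since $|(\partial_t+Y\cdot\nabla)\nabla\times y|\lesssim\|\nabla y\|_{L^\infty}^2+\|\nabla\cD_hy\|_{L^\infty}$, we get $\|\nabla\times y\|_{L^\infty}\lesssim\lambda^{s-1+2\delta}$. This improves the assumed bound, which therefore holds on $[0,t_*]$. Bernstein's inequality gives the first line of \eqref{ybd}.

Now use the original variables, in which
\[
(\partial_t+Y\cdot\nabla)y=\QQ[(R_hy\cdot\nabla)y]-\cD_hy .
\]
As long as $\|y\|_\star\leq1$, Lemma \ref{press}(a) and the frequency localization bound the right side in $C^\theta$ by $C(k^{1-s}\lambda^{-97\delta}+k^{2\sigma})$. The stage lasts $k^{s-1}t_*$, so integration along trajectories gives the last bound in \eqref{ybd}. In particular $\|y\|_\star\leq\varepsilon$.

Because $\theta>\frac12>2\sigma$, the same right side is at most $C\varepsilon$ in $L^\infty$. The other terms in $B'$ are $\frac12h''$ and $((Y-h')\cdot\nabla)y$ evaluated at $x=h$. They are at most $Ck^{1-2s}\lambda^{101}$, which tends to zero. Finally, $|B|\leq\varepsilon+k^{-s}\lambda^{51}$.
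\end{proof}

Write $\cB_h(v,v')=(R_hv\cdot\nabla)v'$. On divergence-free fields, let
\[
Lv=\PP[(Y\cdot\nabla)v+\cB_h(v,y)]=(Y\cdot\nabla)v-\QQ[(v\cdot\nabla)Y]+\PP\cB_h(v,y).
\]
Let $S(t,t')$ be the propagator of $\partial_t+L$, and put $p(t)=S(t,0)p_0$.

\begin{proposition}\label{parent}
The operators $S(t,t')$ are $O(1)$ on $H^N$, and
\begin{equation}\label{Slow}
\|\chi(8D)S(t,t')v\|_{L^2}\leq\|\chi(8D)v\|_{L^2}+O(\lambda^{-94\delta})\|v\|_{L^2}.
\end{equation}
Moreover,
\begin{gather}
\|\la x/\lambda\ra\nabla^Np\|_{L^\infty}=O(\lambda^\delta),\quad\|p\|_{H^N}=O(\lambda^{1+\delta}),\quad\|\partial_tp\|_{W^{N,\infty}}=O(\lambda),\label{pbd}\\
|\nabla^N(p-n^\perp\im(Ae^{in\cdot x}))|=O(\lambda^{-30\delta})\la x\ra.\label{pwave}
\end{gather}
The part of $p$ with frequencies in $\DD_{1/4}$ is negligible, and so is $Mp$.
\end{proposition}

\begin{proof}
Since $Y(0,t)=0$, we have $|Y|=O(\lambda^{-97\delta})|x|$. The second form of $L$, together with \eqref{ybd} and Lemma \ref{press}(b), shows that $S$ is $O(1)$ on $H^N$ and on $W^{N,r}$ with the weight $\la x/\lambda\ra$. Now \eqref{A2} and the inequalities of Bernstein, Sobolev and H\"older give the first two bounds in \eqref{pbd}.

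The equation then gives $|\nabla^N\partial_tp|=O(\lambda^{-96\delta})\la x\ra/\la x/\lambda\ra$. This implies the third bound. It also reduces \eqref{pwave} to the case $t=0$, where it follows from \eqref{A3} because the difference has spectrum in $\DD_{\log\lambda}$.

For any fixed $\tilde\chi\in C_c^\infty$, the commutator $[\tilde\chi(D),Y\cdot\nabla]$ has norm at most $C\|\nabla y\|_{L^\infty}$ on $L^2$. This gives \eqref{Slow}.

Choose radial cutoffs $\chi_0,\chi_1,\dots$ supported in $\{|\xi|<\frac12\}$, with $\chi_0=1$ on $\DD_{1/4}$ and $\chi_{i+1}=1$ near the support of $\chi_i$. Then $\chi_i(D)p_0=0$. By the frequency localization of $y$,
\[
\tfrac d{dt}\|\chi_i(D)p\|_{L^2}\leq O(\lambda^{-97\delta})\|\chi_{i+1}(D)p\|_{L^2}+O(\lambda^{-J})
\]
for each $i$ and $J$. Iterating this shows that $\chi_0(D)p$ is negligible. By \eqref{pbd}, so is $(1-\chi(D/W))p$. Hence $Mp$ is negligible by \eqref{M}.
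\end{proof}

We now describe the new wave. Let $n'=(n+n^\perp)/\sqrt2$, and define $\kappa(t)$ by
\[
\kappa_i'=-\kappa\cdot\partial_iY(0,t),\qquad\kappa(0)=\lambda n'.
\]
Then $\kappa/\lambda=n'+O(\lambda^{-94\delta})$.

We treat a finite sum $Z=\sum_{l\in\mathbb Z}Z_l(x,t)e^{il\kappa\cdot x}$ as the list of its coefficients, and measure them by
\[
|Z_l|_N=\sum_{i\leq N}\|\la x/W\ra^N\nabla^iZ_l\|_{L^\infty}.
\]
Derivatives and products act on such lists in the evident way, and
\[
(R_hZ)_l(x)=-e^{-il\kappa\cdot h}Z_{-l}(h-x).
\]
In these norms $R_h$ costs a factor $C\la h/W\ra^N$.

Given finitely many scalar coefficients $a=(a_l)_{l\neq0}$ with $a_{-l}=\bar a_l$, we define a divergence-free field $c=\sum_{l\neq0}c_le^{il\kappa\cdot x}$ by
\[
c_l=-i\lambda\frac{(l\kappa+D)^\perp}{|l\kappa+D|^2}\chi(8D/\lambda)a_l .
\]
Then $(\nabla\times c)_l=\lambda\chi(8D/\lambda)a_l$, and $Mc=\gamma R_0c$ coefficient by coefficient. If $|a_l|_N=O(\vartheta)$, then in the same norms
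\begin{equation}\label{null}
c_l=-\tfrac il\,n'^\perp a_l+O(\lambda^{-94\delta}\vartheta),\qquad\kappa\cdot c_l=\tfrac il\nabla\cdot c_l=O(\vartheta).
\end{equation}

We look for a solution of \eqref{v} of the form $y+p+m+c$, with unknown $X=(m,a)$. The terms that do not oscillate give
\begin{equation}\label{meq}
\partial_tm+Lm=\mathcal M(X):=-\PP\cB_h(p+m,p+m)-\PP[\cB_h(c,c)_0]-\cD_h(p+m).
\end{equation}
The remaining terms are the projection of the modes $l\neq0$ of $\partial_tc+(Y\cdot\nabla)c+Z$, where
\[
Z=\cB_h(c,y+p+m)+\cB_h(p+m+c,c)+\cD_hc .
\]
We take their curl and replace $(\nabla\times c)_l$ by $\lambda a_l$. This leads to
\begin{equation}\label{aeq}
\begin{split}
\partial_ta_l=\mathcal A(X)_l:={}&-Y\cdot\nabla a_l-il\kappa\cdot\Big(Y-\sum_ix_i\partial_iY(0,t)\Big)a_l\\
&-\lambda^{-1}\Big(\sum_i\nabla^\perp Y_i\cdot\partial_ic+\nabla\times Z\Big)_l .
\end{split}
\end{equation}

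After averaging, the main part of $\mathcal A$ will be $(\cG a)_l(x)=\Gamma(x)a_{-l}(-x)$. The operator $\cG^2$ is multiplication by
\[
q(x)=\Gamma(x)\Gamma(-x)=\tfrac{\gamma^2}4\big[(\re A)^2\cos^2(n\cdot x)-(\im A)^2\sin^2(n\cdot x)\big]\leq\Gamma(0)^2 .
\]
Therefore $e^{t\cG}=\cosh(t\sqrt q)+q^{-1/2}\sinh(t\sqrt q)\,\cG$. Both coefficients are entire functions of $q$, and $\gamma t_*=O(1)$. Differentiating them gives
\begin{equation}\label{prop}
\|e^{(t-t')\cG}\|=O(E(t)/E(t')),\qquad0\leq t'\leq t\leq t_*,
\end{equation}
in each norm $|\cdot|_N$.

Let $a^0(t)=e^{t\cG}a^0(0)$, where $a^0_{\pm1}(0)=\frac12E(0)e^{-|x|^2}$ and the other coefficients vanish. At $x=0$ we have $a^0_{\pm1}=\frac12E(t)$. Put $X^0=(0,a^0)$ and $X^{i+1}=\Phi(X^i)$, where
\[
\Phi(X)=\Big(\int_0^tS(t,t')\mathcal M(X)\,dt',\ \ a^0+\int_0^te^{(t-t')\cG}(\mathcal A(X)-\cG a)\,dt'\Big).
\]
The iterate $X^i$ involves only $|l|\leq2^i$. We write $X=O(\vartheta)$ if on $[0,t_*]$
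\begin{gather*}
\|m\|_{H^N}+\lambda^{10\delta}\|\chi(8D)m\|_{L^2}+\lambda^{-3}\|\la x\ra^{-1}\partial_tm\|_{H^N}=O(\vartheta\lambda^{-s-\frac12}),\\
|a_l|_N+\lambda^{-3}|\partial_ta_l|_N=\begin{cases}O(\vartheta E(t)),&|l|=1,\\O(\vartheta\lambda^{-50\delta}E(t)),&|l|\geq2.\end{cases}
\end{gather*}
The map $\Phi$ loses derivatives and weights. This is harmless, since we iterate it only finitely many times.

\begin{proposition}\label{picard}
For each fixed $I\geq1$ we have $X^I-X^0=O(\lambda^{-5\delta})$. The corresponding field $y+p+m+c$ solves \eqref{v} with $\|F\|_{H^N}=O(\lambda^{N+4-5\delta I})$.
\end{proposition}

\begin{proof}
By \eqref{prop}, $X^0=O(1)$. The map $\Phi-X^0$ is the sum of a constant, a linear map and a bilinear map. We show that each is $O(\lambda^{-5\delta})$ on arguments that are $O(1)$. By multilinearity and induction this gives
\begin{equation}\label{contr}
X^i-X^{i-1}=O(\lambda^{-5\delta i}).
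\end{equation}
Each time integration below costs a factor $t_*\leq\lambda^{3\delta}$.

\emph{The component $m$.} In $H^N$ we have $\cB_h(m,m)=O(\lambda^{-2s-1})$ and $\cD_h(p+m)=O(\lambda^{-8})$. By the second relation in \eqref{null}, all coefficients of $\cB_h(c,c)$ are $O(E^2)$. Hence in $H^N$
\[
\cB_h(c,c)_0=O(W\lambda^{-2s})=O(\lambda^{-s-\frac12-99\delta}).
\]
These three terms are acceptable, even with the extra factor $\lambda^{10\delta}$.

For the other terms we apply Proposition \ref{path} to
\[
\Psi(t',h)=S(t,t')\PP H,\qquad H=\cB_h(p,p+m)+\cB_h(m,p).
\]
Here $\partial_{t'}\Psi=S(t,t')(L\PP H+\PP\partial_{t'}H)$. Every term of $H$ contains a factor $p$, and $\|\la x\ra p\|_{W^{N,\infty}}=O(\lambda^{1+\delta})$. This factor absorbs the growth of $Y$ in $L\PP H$, by Lemma \ref{press}(b). It also absorbs the weight in the bound for $\partial_tm$. We estimate $\partial_tp$ in $W^{N,\infty}$.

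Thus $\Psi$ and $\nabla_{t',h}\Psi$ are $O(\lambda^{5-s-\frac12})\la h/W\ra$ in $H^N$. So we may replace $R_h$ by $M$ in $H$, with the acceptable error $O(\lambda^{-4-s-\frac12})$.

Since $Mp$ and $Mm-M_0m$ are negligible, only $(M_0m\cdot\nabla)p$ remains. As $M_0=M_0\chi(8D)$, this term is $O(\lambda^{-s-\frac12-9\delta})$ in $H^N$, and it contributes $O(\lambda^{-s-\frac12-6\delta})$. Its frequencies lie outside $\DD_{1/8}$, up to a negligible field. By \eqref{Slow}, its contribution to $\lambda^{10\delta}\|\chi(8D)m\|_{L^2}$ is then $O(\lambda^{-s-\frac12-90\delta})$.

\emph{The component $a$.} The operator $\lambda^{-1}\nabla\times$ is $O(1)$ on coefficients. So $\cB_h(c,c)$ contributes $O(\lambda^{3\delta-s}E(t))$, which is acceptable for every $l$.

All other terms preserve $|l|$, and we state their sizes relative to the bound for $a_l$. By \eqref{ybd} and $|x|\leq W\la x/W\ra$, the terms containing $y$ or $Y$ are $O(\lambda^{-93\delta})$. The terms containing $m$ are $O(\lambda\cdot\lambda^{-s-\frac12})=O(\lambda^{-100\delta})$. The dissipative term is $O(\lambda^{-9})$. By \eqref{prop}, all of these are acceptable.

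For the terms containing $p$ we apply Proposition \ref{path} to
\[
\Psi(t',h)=-e^{(t-t')\cG}\lambda^{-1}\nabla\times\big(\cB_h(p,c)+\cB_h(c,p)\big).
\]
By \eqref{pbd} and \eqref{prop}, $\Psi$ is $O(\lambda^{1+\delta})$ and $\nabla_{t',h}\Psi$ is $O(\lambda^5)$, up to powers of $\la h/W\ra$. These sizes are relative to the bound for $a_l$ at time $t$. So we may replace $R_h$ by $M$, with relative error $O(\lambda^{-4})$.

The term $(Mp\cdot\nabla)c$ is then $O(\lambda^{-J})$ for every $J$. For the other term we use $Mc=\gamma R_0c$, \eqref{null}, \eqref{pwave} and $(n'^\perp\cdot n)(n'^\perp\cdot n^\perp)=-\frac12$. Up to relative errors $O(\lambda^{-29\delta})$,
\[
-\lambda^{-1}\big(\nabla\times[(Mc\cdot\nabla)p]\big)_l=-\gamma\,n'^\perp\cdot\big((n'^\perp\cdot\nabla)p\big)\,a_{-l}(-x)=(\cG a)_l .
\]
This cancels the term $-\cG a$ in $\Phi$, and the error contributes $O(\lambda^{-26\delta})$.

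\emph{Time derivatives.} These follow by differentiating the integrals in $\Phi$. Indeed, $\|\la x\ra^{-1}Lm\|_{H^N}\lesssim\|m\|_{H^{N+1}}$, each term of $\mathcal M$ is $O(\lambda^{1+2\delta})$ in $H^N$, and each term of $\mathcal A$ has relative size $O(\lambda^{1+\delta})$. The factor $\lambda^{-3}$ makes all of these acceptable. This proves \eqref{contr}.

\emph{The residual.} The errors of $X^I$ in \eqref{meq} and \eqref{aeq} are the differences of the values of $\mathcal M$, and of $\mathcal A-\cG$, at $X^{I-1}$ and $X^I$. By \eqref{contr} they are $O(\lambda^{2-5\delta I})$. Replacing $(\nabla\times c)_l$ by $\lambda a_l$ caused a negligible error.

The modes $l\neq0$ of the residual have a negligible part at frequencies in $\DD_1$, so their projection is controlled by their curl. Passing from the coefficients to the $H^N$-norm of this curl costs at most $\lambda^{N+2}$.
\end{proof}

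\begin{proposition}\label{stage}
For each $J$ there is $k(J)$ with the following property. Let $k\geq k(J)$, let a $k$-admissible field be given, and let $h,\zeta$ be as above. Then \eqref{v} has a smooth solution on $[0,t_*]$ which starts from this field and ends at a $k\lambda$-admissible field. Its force is bounded in every $H^N$, and $\|F\|_{H^J}\leq k^{-1}$ in the original variables.
\end{proposition}

\begin{proof}
Take $(m,a)=X^I$, and let $\Pi=\chi(\lambda^{-\delta/4}D)$. Since $E(0)\leq e^{-\log^2\lambda}$, the field $c(0)$ is negligible. So is $(1-\Pi)(y+p+m)(t_*)$. Put
\[
v=y+p+m+c-\Big(1-\frac t{t_*}\Big)c(0)-\frac t{t_*}(1-\Pi)(y+p+m)(t_*).
\]
Then $v(0)=y_0+p_0$, and the last two terms change $F$ negligibly. Because $k$ is a fixed power of $\lambda$, Proposition \ref{picard} gives the bound on $F$ if $I=I(J)$ is large.

In the variables of level $k'=k\lambda$, for which $\lambda'=\lambda^{1+\epsilon_1}$, the final field is $y_0'+p_0'$ with
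\[
y_0'(x)=\lambda^s\,\Pi(y+p+m)(x/\lambda,t_*),\qquad p_0'(x)=\lambda^sc(x/\lambda,t_*).
\]
The bounds already proved give
\begin{gather*}
\spec y_0'\subset\DD_{\lambda^{\delta/4-1}},\qquad\|y_0'\|_{L^2}\leq2\lambda^{1+s}k^2,\\
\|\nabla y_0'\|_{L^\infty}=O(\lambda^{s-1+\delta}),\qquad\|y_0'\|_\star\leq\|y_0\|_\star+O(\lambda^{-94\delta}+k^{\theta-s}\lambda^\delta).
\end{gather*}
As $\epsilon_1<\delta/2$, these imply \eqref{A1} for $k'$.

The spectrum of $p_0'$ lies in $\{\frac12\leq|\xi|\leq2^{I+1}\}$. The coefficients $a^0_l$ have Gaussian decay, and $\lambda^{-5\delta}\la x/W\ra^{-3}\leq\la x\ra^{-3}$. Hence $|p_0'|=O(1)\la x/\lambda\ra^{-3}$, and $\|\la x/\lambda'\ra p_0'\|_{L^r}=O(\lambda^{\delta/2})$. This gives \eqref{A2}.

Finally, let $A'=2\lambda^sa_1(0,t_*)=1+O(\lambda^{-5\delta})$. We use \eqref{null}, the estimate of $\kappa/\lambda-n'$, and the smallness of $a_l$ for $|l|\geq2$. They give
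\[
p_0'(x)=n'^\perp\im(A'e^{in'\cdot x})+O(\lambda^{-50\delta})\la x\ra,
\]
which implies \eqref{A3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $k_0\geq k(1)$ be large, and put $k_{i+1}=k_i^{1+\epsilon_1}$. The Schwartz field given by $y_0=0$ and $p_0=-\nabla^\perp(\phi(x/\lambda)\cos x_1)$ is $k_0$-admissible. Choose $J_i\to\infty$ with $k_i\geq k(J_i)$, and apply Proposition \ref{stage} repeatedly.

At each junction, $h$ vanishes, and $h'$ vanishes on the left. In the new variables $\zeta$ jumps by $O(\lambda^{s+\delta})$. We choose $h_1$ in Proposition \ref{path} to compensate for this jump, so that $B=\zeta+\frac12h'$ is continuous. By Proposition \ref{low}, $\|B\|_{W^{1,\infty}}\leq C\varepsilon$.

The total duration is $T\leq\sum_ik_i^{s-1+3\delta\epsilon_1}$, which is less than $\varepsilon$ for large $k_0$. For every $N$ we have $\|F\|_{H^N}\leq1$ outside finitely many stages, so $F\in L^\infty(0,T;H^N)$.

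Lemma \ref{red} now gives a smooth solution of \eqref{mhd} on $[0,T)$. At the start of the $i$-th stage, \eqref{A1} and \eqref{pwave} give
\[
|(w+j)(0)|=|\nabla\times v(0)|\geq\tfrac14k_i^{1-s},
\]
which tends to infinity. Replacing $\varepsilon$ by $\varepsilon/C$ finishes the proof.
\end{proof}

\section{Proof of Theorem 1.2}

In this section $\zeta=F=0$ in \eqref{v}, and the notation of Section 3 is no longer in force. We begin with a profile whose dilation can be produced by a swirling drift, up to a gradient.

\begin{proposition}\label{profile}
There exist a smooth, even, divergence-free field $V$ with $\|V\|_{L^2}=1$ and $|\nabla^NV|\lesssim\la x\ra^{-4-N}$, and a field $U=\Omega(|x|)x^\perp$ with $\Omega$ smooth and constant near $0$ and near $\infty$, such that
\begin{equation}\label{inner}
\PP\big[V+(x\cdot\nabla)V+(U\cdot\nabla)V\big]=0 .
\end{equation}
\end{proposition}

\begin{proof}
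Use polar coordinates with $|x|=e^y$, and let a prime denote $d/dy$. We take $V=\nabla^\perp\Psi$ with $\Psi=\re(\psi(y)e^{3i\theta})$, and write $\omega=3\Omega$. The curl of the bracket in \eqref{inner} is
\[
(2+x\cdot\nabla+U\cdot\nabla)\Delta\Psi+\sum_{i,l}\partial_lU_i\,\partial_i\partial_l\Psi .
\]
It vanishes if
\[
(\psi''-9\psi)'+i\omega(\psi''-9\psi)+i\omega'(\psi'-\psi)=0 .
\]
With $q=\psi'-\psi$ and $Z=q'+i\omega q$, this reads $Z'+Z=8\psi'+8i\omega\psi$. Setting $q=Q\psi$ and $Z=Y\psi$, it suffices to solve
\[
Q'=Y-i\omega Q-Q(Q+1),\qquad Y'=-Y(Q+2)+8(Q+1)+8i\omega,
\]
and to put $\psi=\exp\int(Q+1)\,dy$.

Take $Y=\frac12|Q|^2+4+i\tau$ with $\tau(y)$ real. The real part of the second equation then follows from the first. Its imaginary part is
\[
8\omega=\tau'+\tau(\re Q+2)+(\tfrac12|Q|^2-4)\im Q,
\]
which we use to define $\omega$. What remains is
\begin{equation}\label{Q}
Q'+\tfrac i8\tau'Q=F_0(Q)+\tau F_1(Q),
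\end{equation}
where
\begin{align*}
F_0(Q)&=\tfrac12|Q|^2+4-Q(Q+1)-\tfrac i8Q(\tfrac12|Q|^2-4)\im Q,\\
F_1(Q)&=i-\tfrac i8Q(\re Q+2).
\end{align*}
Both functions vanish at $Q=2$ and at $Q=-4$. We claim that some smooth $\tau$, constant near $\pm\infty$, steers $Q$ from $2$ to $-4$ on a bounded interval.

First allow $\tau$ to jump. The function $Qe^{i\tau/8}$ satisfies an equation without $\tau'$, so a jump by $d$ multiplies $Q$ by $e^{-id/8}$. Start with $\tau=8\pi$ and $Q=2$. At $y=0$, jump to a large $\tau_0\in16\pi\mathbb N$, so that $Q$ becomes $-2$.

On the line $\re Q=-2$ we have $F_1=i$. Hence $a\mapsto Q(a/\tau_0)$ converges to $-2+ia$ in $C^1([0,4])$ as $\tau_0\to\infty$. Fix $\tau_0$ so large that this curve crosses the circle $|Q|=4$ transversally.

A second jump by $d$ at $y=a/\tau_0$ produces the value $Q(a/\tau_0)e^{-id/8}$. As a function of $(a,d)$, this is a local diffeomorphism onto a neighborhood of $-4$. Now replace the two jumps by smooth monotone transitions on short intervals. The resulting end value is a uniformly small continuous perturbation of this map. By Brouwer's theorem it still takes the value $-4$, which proves the claim.

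Thus $\psi$ is a nonzero multiple of $e^{3y}$ near $-\infty$ and of $e^{-3y}$ near $+\infty$, and $\omega$ is constant in both regions. So $\Psi$ is smooth and odd, and homogeneous of degree $-3$ for large $|x|$. We normalize $V$ in $L^2$.
\end{proof}

For large $R$ let $V^R=\nabla^\perp(\chi(x/R)\Psi)$. This field is supported in $\DD_R$ and obeys the decay bounds of $V$ uniformly in $R$. It satisfies \eqref{inner} up to an error of size $CR^{-3}$ in $L^2$, and $\|\partial_RV^R\|_{L^2}\lesssim R^{-4}$.

The next proposition is the main step. Either some translation increases the correlation of $v$ with $V^R$, or the profile can be shrunk at almost no cost.

\begin{proposition}\label{select}
There is $c_1\in(0,1)$ such that the following holds for large $R$ and $K\geq\exp(5R^{9/4})$. Let $\rho$ be a probability density supported in $\DD_{2c_1}$. Let $v$ be divergence-free, with $\|v\|_{L^2}\leq1$ and $\la v,V^R\ra\geq\frac12$. Assume that no translation or rotation of $V^R$ increases $\la v,V^R\ra$. Put
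\[
G(h)=\la v,(R_h(\rho*v)\cdot\nabla)V^R\ra .
\]
Then there is $h\in\DD_{K^2}$ with
\[
KG(h)+\la v,V^R+(x\cdot\nabla)V^R\ra\geq-CR^{-3}.
\]
\end{proposition}

\begin{proof}
Let $A=\exp(R^{9/4})$. If $G(h)\geq A^{-4}$ for some $h\in\DD_{A^2}$, then $KG(h)\geq A$ and we are done. So assume that $G\leq A^{-4}$ on $\DD_{A^2}$.

Define $J_i=v\cdot\partial_iV^R$. The field $J$ is supported in $\DD_R$, and $\|J\|_{L^2}+\|\la x\ra^2J\|_{L^1}\lesssim1$. Since $G=-\sum_i\rho*v_i*J_i$, we have $\|G\|_{L^2}+\|G\|_{L^\infty}\lesssim1$. In particular $|G(h)|\lesssim K^{-2}$ for some $h\in\DD_{K^2}$. It therefore suffices to prove
\begin{equation}\label{goal}
|\la v,V^R+(x\cdot\nabla)V^R\ra|\lesssim R^{-3}.
\end{equation}

\emph{Step 1: $G$ is small on a large disc.} Maximality gives $\int J=0$. Because $(V^R)^\perp$ is a gradient, it also gives $\int x^\perp\cdot J=0$. Hence the Taylor expansion of
\[
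H(\xi)=\xi^\perp\cdot\hat J(\xi)
\]
begins with $-i$ times a real trace-free quadratic form. In suitable orthonormal coordinates this form is a multiple of $\xi_1\xi_2$. As $\hat v$ is parallel to $\xi^\perp$, we obtain $|\hat G|\lesssim|\hat v|(|\xi_1|+|\xi|^2)$.

For $\phi(h)=\chi(h_1/A^2,h_2/A)$ it follows that
\[
\Big|\int G\phi\Big|\lesssim\|\partial_1\phi\|_{L^2}+\|\Delta\phi\|_{L^2}\lesssim A^{-1/2}.
\]
Since $\int G_+\phi\lesssim A^{-1}$, we get $\int|G|\phi\lesssim A^{-1/2}$. Therefore $\|G\|_{L^2(\DD_{A/2})}\lesssim A^{-1/4}$.

\emph{Step 2: $H$ is small on a set of fixed measure.} Let $\tilde v=\chi(2x/A)v$. Commuting this cutoff with the convolution costs $CA^{-1}$ in $L^2$. So
\[
\Big\|\sum_i\rho*\tilde v_i*J_i\Big\|_{L^2}\lesssim A^{-1/4},\qquad\|\nabla\cdot\tilde v\|_{L^2}\lesssim A^{-1}.
\]
Let $a(\xi)$ be the component of $\hat{\tilde v}$ along $\xi^\perp/|\xi|$. We have $\la\tilde v,V^R\ra\geq\frac12$, and $\widehat{V^R}$ is bounded and rapidly decreasing, uniformly in $R$. Hence there is an absolute constant $C_0\geq1$ such that $|a|\geq1/C_0$ on a subset of $\DD_{C_0}$ of measure at least $2/C_0$.

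Take $c_1=1/(2C_0)$, so that $|\hat\rho|\geq\frac12$ on $\DD_{C_0}$. The two bounds above give $\|aH\|_{L^2(\DD_{C_0})}\lesssim A^{-1/4}$. By Chebyshev's inequality, $|H|\lesssim A^{-1/4}$ on a set $\mathcal E\subset\DD_{C_0}$ with $|\mathcal E|\geq1/C_0$.

\emph{Step 3: analytic continuation.} The Taylor polynomial $P_n$ of $H$ of degree $n$ satisfies $|H-P_n|\lesssim|\xi|(eR|\xi|/n)^n$. Apply Lemma \ref{remez} first in $\DD_{C_0}$, and then on lines through the origin. This gives $\sup_{\DD_R}|P_n|\leq(CR)^n\sup_{\mathcal E}|P_n|$, and hence
\[
\sup_{\DD_R}|H|\lesssim(CR)^nA^{-1/4}+R(CR^2/n)^n .
\]
Let $n$ be the integer part of a large constant multiple of $R^2$. Then the right side is at most $e^{-R}$ for large $R$.

Write $U=\Omega(\infty)x^\perp+\nabla^\perp\Xi$ with $\Xi\in C_c^\infty$. By \eqref{inner} and $\int x^\perp\cdot J=0$, the left side of \eqref{goal} is at most
\[
\Big|\int\nabla^\perp\Xi\cdot J\Big|+CR^{-3}\lesssim\int|\hat\Xi||H|\,d\xi+R^{-3}\lesssim R^{-3}.\qedhere
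\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\sigma_-=\min\{\alpha,\beta\}$ and $\sigma_+=\max\{\alpha,\beta\}$. Choose $\delta<\min\{\frac14,2-2\sigma_+\}$ positive and small in terms of $\varepsilon$ and $\sigma_-$. Then choose $T$ small. Put
\[
\ell=(T-t)^{\frac1{2-\delta}},\qquad s=\log\frac1\ell,\qquad R=s^{2/5},\qquad K=\frac{1}{\ell^2s'}=(2-\delta)\ell^{-\delta}.
\]
Since $R^{9/4}=s^{9/10}$, we have $K\geq\exp(5R^{9/4})$.

Let $t_0=0$ and $t_{i+1}=t_i+\ell(t_i)^{2+2\delta}$. Then $t_i\to T$, and $\ell$ is comparable to $\ell_i=\ell(t_i)$ on $[t_i,t_{i+1}]$. On this interval we use the test field
\[
V_t(x)=\ell^{-1}O_iV^R\big(O_i^{-1}(x-x_i)/\ell\big),
\]
where the point $x_i$ and the rotation $O_i$ maximize $\la v(t_i),V_{t_i}\ra$.

We start with $h(0)=0$, $x_0=0$, $O_0=1$ and $v(0)=V_0/\|V_0\|_{L^2}$. This field is even, so $u_0=0$. As long as the solution is smooth, the energy identity gives
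\begin{equation}\label{energy}
\|v\|_{L^2}\leq1,\qquad\int\|v\|_{H^{\sigma_-}}^2dt\lesssim1 .
\end{equation}
Then \eqref{v} gives, for every test field $\phi$ and regardless of $h$,
\begin{equation}\label{weak}
|\la\partial_tv,\phi\ra|\lesssim\||\xi|\hat\phi\|_{L^1}+\|\phi\|_{H^2}.
\end{equation}
With $G(h,t)=\la v,(R_hv\cdot\nabla)V_t\ra$, we have
\begin{equation}\label{corr}
\frac d{dt}\la v,V_t\ra=G(h(t),t)+\la v,\partial_tV_t\ra-\la v,\cD_hV_t\ra .
\end{equation}
The first two terms are at most $C\ell^{-2}$ in absolute value, and the last is at most $C\ell^{-2\sigma_+}$. We shall choose $h$ so that
\begin{equation}\label{keep}
\la v,V_t\ra\geq1-\varepsilon/2 .
\end{equation}

\emph{Step 1: the choice of $h$.} Assume that \eqref{keep} holds up to $t_i$. We have no bound on the time derivative of $G$, so we treat one dyadic scale at a time. Let $N$ be the least integer with $2^{-N}\ell_i\leq\ell_i^{(1+2\delta)/\sigma_-}$. Then $N\lesssim s$. For $0\leq n\leq N$ put
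\[
r_n=c_12^{-n}\ell_i,\qquad\rho_n=\varphi_{r_n}*\cdots*\varphi_{r_N},
\]
where $\varphi_r\geq0$ is a standard mollifier supported in $\DD_r$. Define
\[
G_n(h,t)=(\rho_n*G(\cdot,t))(h)=\la v,(R_h(\rho_n*v)\cdot\nabla)V_t\ra .
\]
By \eqref{weak}, applied to each of the two factors $v$,
\begin{equation}\label{lip}
|\partial_tG_n|\lesssim r_n^{-2}\ell^{-2},\qquad\Big|\frac d{dt}\la v,\partial_tV_t\ra\Big|\lesssim\ell^{-4}.
\end{equation}
Also
\begin{equation}\label{top}
|G-G_N|\lesssim\ell^{-2}\|v-\rho_N*v\|_{L^2}\lesssim\ell^{2\delta-1}\|v\|_{H^{\sigma_-}}.
\end{equation}

Apply Proposition \ref{select} to the field $\ell_iO_i^{-1}v(x_i+\ell_iO_i\,\cdot\,,t_i)$. It yields a point $h_0$ with $|h_0-2x_i|\lesssim\ell^{1-2\delta}$ such that, at $t=t_i$,
\[
G_0(h_0,t)+\la v,\partial_tV_t\ra\geq-Cs's^{-6/5}.
\]

Divide $[t_i,t_{i+1}]$ into $4^n$ equal intervals, which we call the intervals of level $n$. We define $h_n=h_{n-1}+d_n$, constant on each of them, as follows. Since $G_{n-1}=\varphi_{r_{n-1}}*G_n$, at the left endpoint of such an interval we can pick $|d_n|\leq r_{n-1}$ with
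\[
G_n(h_{n-1}+d_n,t)\geq G_{n-1}(h_{n-1},t).
\]
By \eqref{lip}, each of these inequalities, including the one for $h_0$, persists on its interval up to an error $C\ell^{2\delta-2}$. Adding them gives
\begin{equation}\label{sum}
G_N(h_N,t)+\la v,\partial_tV_t\ra\geq-Cs's^{-6/5}-Cs\ell^{2\delta-2}\qquad\text{on }[t_i,t_{i+1}].
\end{equation}

We obtain $h$ from $h_N=h_0+d_1+\dots+d_N$ by smoothing each summand. During the first fraction $\ell_i^{2\delta}$ of each interval of its own level, the summand moves smoothly from its previous value to its new one. A summand that was not present before starts from $0$. Then $h=h_N$ outside a fraction $Cs\ell^{2\delta}$ of $[t_i,t_{i+1}]$.

Every choice uses only the solution already constructed. So we may solve \eqref{v} successively on the intervals of level $N$, with $B=\frac12h'$ smooth.

\emph{Step 2: the correlation persists.} The new choice of $(x_i,O_i)$ at $t_i$ can only increase $\la v,V_t\ra$. By \eqref{corr}, \eqref{top} and \eqref{sum}, the total decrease of $\la v,V_t\ra$ since time $0$ is at most
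\[
C\int\Big(s's^{-6/5}+s\ell^{2\delta-2}+\ell^{-2\sigma_+}+\ell^{2\delta-1}\|v\|_{H^{\sigma_-}}\Big)dt .
\]
Here $dt=(2-\delta)\ell^{2-\delta}ds$. By \eqref{energy} and the Cauchy-Schwarz inequality, the integral tends to zero as $T\to0$, uniformly in its upper limit. Also $\la v(0),V_0\ra\to1$. For small $T$, \eqref{keep} therefore holds as long as the solution is smooth, which closes the induction.

\emph{Step 3: conclusion.} By \eqref{keep}, the old and the new test field at $t_{i+1}$ are both within $\frac12$ of $v$ in $L^2$. By the decay of $V$, this forces $|x_{i+1}-x_i|\lesssim\ell_i$. Consequently $|h-2x_i|\lesssim\ell^{1-2\delta}$ on $[t_i,t_{i+1}]$, and
\[
|h'|\lesssim\frac{\ell^{1-2\delta}}{\ell^{2+4\delta}}+\sum_{n\leq N}\frac{2^{-n}\ell}{4^{-n}\ell^{2+4\delta}}\lesssim\ell^{-\frac{1+2\delta}{\sigma_-}-4\delta}.
\]
For small $\delta$ and $T$, this gives the bound in \eqref{Bbound}.

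Suppose first that the $H^3$-norm becomes unbounded at some time $T'<T$. Then $B$ is smooth on $[0,T']$, and the theorem holds with $T'$ in place of $T$.

Otherwise the solution is smooth on $[0,T)$. Since $\sum\ell_i\lesssim\int_0^T\ell^{-1-2\delta}dt<\infty$, the points $x_i$ converge. Hence $\int_0^tB\,dt'=\frac12h(t)$ converges. The field $V_t(\cdot+\frac h2)$ is supported in $\DD_{C\ell^{1-2\delta}}$, and its $L^2$-norm tends to $1$. On a disc centered at the origin, parity gives $\int|u+b|^2=\int(|u|^2+|b|^2)$. Thus \eqref{keep} implies \eqref{atom}. In particular $(u,b)$ is unbounded in $L^\infty$, and hence in $H^3$.
\end{proof}

\end{document}
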